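\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}

\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfh}{\mathbf{h}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfzero}{\mathbf{0}}
\newcommand{\bfone}{\mathbf{1}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\bfPsi}{\boldsymbol{\Psi}}
\newcommand{\bfTheta}{\boldsymbol{\Theta}}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}

\newcommand{\abs}[1]{|{#1}|}
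\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A Counting Proof that Hyperovals Yield\\Equiangular Tight Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Equiangular tight frames (ETFs) are the packings of lines that attain the Welch bound.
Fickus, Mixon and Jasper showed that a hyperoval in a projective plane of order $q$ yields an ETF of $q(q^2+q-1)$ vectors in dimension $q^2+q-1$, as well as one of $q^2(q+2)$ vectors in dimension $q(q+1)$.
We give a short, self-contained proof of both parts of their theorem.
We label each vector of the larger ETF by a line and a point of the hyperoval off that line, and compute the frame operator by counting labels.
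The smaller ETF then follows by subtracting a multiple of the identity.
The proof uses neither the Welch bound nor a decomposition of the plane into subdesigns.
It also explains why the smaller ETF can be made flat.
\end{abstract}

\section{Introduction}

How far apart can $n$ lines through the origin of a $d$-dimensional real or complex Hilbert space be?
For $n>d$, Welch~\cite{Welch74} showed that nonzero vectors $\set{\bfphi_i}_{i=1}^n$ on these lines satisfy
\begin{equation}
\label{eq.Welch}
\max_{i\neq j}\frac{\abs{\ip{\bfphi_i}{\bfphi_j}}^2}{\norm{\bfphi_i}^2\norm{\bfphi_j}^2}\geq\frac{n-d}{d(n-1)}.
\end{equation}
The equal norm sequences that attain this bound are the \textit{equiangular tight frames} (ETFs)~\cite{StrohmerH03}.
They are used in communication~\cite{StrohmerH03}, compressed sensing~\cite{BandeiraFMW13} and quantum information theory~\cite{RenesBSC04}.
Most known infinite families come from combinatorial designs, such as difference sets~\cite{XiaZG05} and Steiner systems~\cite{GoethalsS70,FickusMT12}; see~\cite{FickusM15} for a survey.

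Fickus, Mixon and Jasper~\cite[Theorem~1]{FickusMJ16} obtained two ETFs from any hyperoval in a projective plane of order $q$.
Their \textit{affine} and \textit{projective} ETFs have, respectively,
\begin{align}
\label{eq.affine size}
d&=q^2+q-1, & n&=q(q^2+q-1),\\
\label{eq.projective size}
d&=q(q+1), & n&=q^2(q+2).
\end{align}
When $q=4$, the affine ETF consists of $76$ vectors in $\bbC^{19}$, a size that no real ETF has~\cite{AzarijaM15,Yu15}.
When $q=2$, both ETFs can be seen in the following matrix, in which $\pm$ stands for $\pm1$:
\begin{equation}
\setlength{\arraycolsep}{2pt}
\label{eq.example}
\left[\begin{array}{cccccccccc|cccccc}
+&-&+&-&+&+&0&0&0&0&+&+&0&0&0&0\\
+&+&-&-&0&0&+&+&0&0&0&0&+&+&0&0\\
+&-&-&+&0&0&0&0&+&+&0&0&0&0&+&+\\
0&0&0&0&+&-&+&-&0&0&0&0&0&0&+&-\\
0&0&0&0&-&+&0&0&+&-&0&0&+&-&0&0\\
0&0&0&0&0&0&-&+&-&+&+&-&0&0&0&0\\
\hline
0&0&0&0&0&0&0&0&0&0&-&+&-&+&-&+
\end{array}\right].
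\end{equation}
Its $16$ columns form an ETF for $(0,0,0,1,1,1,1)^\perp$, and the $10$ columns of its upper left block form one for $(0,0,0,1,1,1)^\perp$.

The only earlier proof of this theorem that we know of is the original one, which is preceded by three lemmas.
One uses a trace computation to characterize equality in~\eqref{eq.Welch} for vectors in a subspace.
The other two decompose the plane, its dual and an affine part of the dual into smaller designs, including a Denniston design~\cite{Denniston69}.
The vectors are defined through these decompositions and shown to attain~\eqref{eq.Welch}.
The affine case is written out, and the projective case is left to a parallel argument.

In this paper, we prove both cases without these lemmas.
Two observations make this possible.
First, the vectors of the projective ETF can be labeled by the pairs $(L,a)$, where $L$ is a line and $a$ is a point of the hyperoval not on $L$.
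Counting these labels gives the diagonal of the frame operator, and we never need to know how many lines of each type pass through a point.
Second, the upper right block in~\eqref{eq.example} is, in general, a multiple of a unitary matrix.
The affine case therefore follows from the projective case by a subtraction.

The other ingredients have precedents.
The check of equiangularity is that of~\cite{FickusMT12,FickusMJ16}.
Tightness of Steiner ETFs is proved by taking inner products of rows in~\cite{FickusMT12,FickusJMP18}, and we do the same.
Closest to our argument is the remark that ends Section~III of~\cite{FickusMJ16}, where the frame operator is computed in order to rule out other designs.
That computation uses the parameters of the subdesigns, along with a formula for the frame operator of a \textit{cosimplex} that is stated without proof.
Our labels replace the former, and Lemma~\ref{lem.cosimplex} justifies the latter for every cosimplex.
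Finally, we index coordinates by the points of the plane itself, as is done for $q=4$ in a recent construction of $90$ equiangular lines in $\bbR^{20}$~\cite{DjaljapayanLY26}.

Section~II gives the definitions, and Section~III gives the proof.
Section~IV, on which the proof does not depend, applies the second observation to the flat ETFs of~\cite{FickusMJ16}.

\section{Background}

\subsection{Frames, simplices and cosimplices}

Let $\bbF$ be $\bbR$ or $\bbC$, and let $\bfPhi$ be a matrix whose columns lie in a subspace $\bbH$ of $\bbF^m$.
These columns form a \textit{tight frame} for $\bbH$ if their \textit{frame operator} $\bfPhi\bfPhi^*$ acts on $\bbH$ as a positive scalar.
They are \textit{equiangular} if they have a common nonzero norm and the inner products of distinct columns have a common modulus.
They form an \textit{ETF for $\bbH$} if both conditions hold.

We call a scalar \textit{unimodular} if it has modulus $1$, and a matrix \textit{flat} if all of its entries are unimodular.
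A \textit{Hadamard matrix} is a flat square matrix over $\bbF$ with orthogonal columns.
Being a multiple of a unitary matrix, it also has orthogonal rows.
The following are the unimodular simplices and cosimplices of~\cite{FickusMJ16}, written as matrices.

\begin{definition}
\label{def.simplex}
Let $q\geq2$.
A \textit{simplex} is a $(q+1)\times(q+2)$ matrix obtained by deleting one row of a Hadamard matrix.
A \textit{cosimplex} is a flat $(q+1)\times q$ matrix whose last two rows are negatives of each other, and in which any two distinct columns have a unimodular inner product.
\end{definition}

Distinct columns of a simplex also have a unimodular inner product, since they were orthogonal before a row was deleted.

\subsection{Projective planes and hyperovals}

A \textit{projective plane of order $q\geq2$} consists of a set $\calP$ of $q^2+q+1$ \textit{points} and equally many subsets of $\calP$ called \textit{lines}.
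Each line has $q+1$ points, and each point is on $q+1$ lines.
Two distinct points lie on exactly one line, and two distinct lines meet in exactly one point.

A \textit{hyperoval} is a set $\calH$ of $q+2$ points, no three of them collinear.
Joining a point of $\calH$ to the other $q+1$ gives $q+1$ distinct lines, which are all of the lines through that point.
Thus every line either misses $\calH$ or meets it in exactly two points.
It is called \textit{exterior} or \textit{secant}, accordingly.

\section{Hyperoval ETFs by counting}

The rows of a simplex are orthogonal by definition.
A cosimplex is defined through its columns, so we first determine how its rows behave.

\begin{lemma}
\label{lem.cosimplex}
Deleting either of the last two rows of a cosimplex leaves a Hadamard matrix.
Hence distinct rows of a cosimplex are orthogonal, except that the last two have inner product $-q$.
\end{lemma}

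\begin{proof}
Multiplying the columns $\bfc_1,\dotsc,\bfc_q$ by unimodular scalars changes neither the hypothesis nor the conclusion, so assume that each ends in $1,-1$.
Their sum then ends in $q,-q$, giving
\begin{align*}
2q^2\leq\Bigl\|\sum_{i}\bfc_i\Bigr\|^2
&=q(q+1)+\sum_{i\neq j}\operatorname{Re}\ip{\bfc_i}{\bfc_j}\\
&\leq q(q+1)+q(q-1)=2q^2.
\end{align*}
Equality forces $\ip{\bfc_i}{\bfc_j}=1$ for all $i\neq j$.
Each of the last two rows contributes $1$ to this inner product, so deleting either one leaves a flat square matrix with orthogonal columns.
\end{proof}

We now describe the construction of~\cite{FickusMJ16}.
Given a hyperoval $\calH$, form a matrix $\bfPhi$ with one row for each point and one block of columns for each line.
The block of a line $L$ is zero outside the $q+1$ rows indexed by $L$.
In those rows, it holds
\begin{itemize}
\item the rows of a simplex, if $L$ is exterior;
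\item the rows of a cosimplex, with the last two placed at the two points of $L\cap\calH$, if $L$ is secant.
\end{itemize}
The rows may otherwise be placed in any order, and different lines may use different simplices or cosimplices.

Next, fix any $z\in\calH$.
List the row of $z$ last, and list the blocks of the lines through $z$ last.
As in~\eqref{eq.example}, this gives
\begin{equation}
\label{eq.blocks}
\bfPhi=\left[\begin{array}{cc}\bfPsi&\bfD\\\bfzero&\bfw^*\end{array}\right].
\end{equation}
Let $\bfh$ be the indicator vector of $\calH$ in $\calP$, and let $\bfk$ be $\bfh$ with its $z$th entry deleted.

\begin{theorem}[{\cite[Theorem~1]{FickusMJ16}}]
\label{thm.main}
For any hyperoval in any projective plane of order $q$, and any simplices and cosimplices over $\bbF$:
\begin{enumerate}
\item[(a)]
the columns of $\bfPhi$ form a $q^2(q+2)$-vector ETF for the $q(q+1)$-dimensional subspace $\bfh^\perp$ of $\bbF^{q^2+q+1}$;
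\item[(b)]
the columns of $\bfPsi$ form a $q(q^2+q-1)$-vector ETF for the $(q^2+q-1)$-dimensional subspace $\bfk^\perp$ of $\bbF^{q(q+1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every column of $\bfPhi$ has squared norm $q+1$, and lies in $\bfh^\perp$ because its nonzero entries on $\calH$, if any, are a pair of opposites.
Distinct columns have a unimodular inner product: within a block this is a property of simplices and cosimplices, and between blocks it holds because two lines share exactly one point.
By~\eqref{eq.blocks}, the columns of $\bfPsi$ are then equiangular as well, and lie in $\bfk^\perp$.
It remains to count the columns and prove tightness.

(a) Whether $L$ is exterior or secant, its block has $\abs{\calH\setminus L}$ columns.
So we may label the columns of $\bfPhi$ by the pairs $(L,a)$ with $a\in\calH\setminus L$.
Each point is off $q^2$ lines, so there are $q^2(q+2)$ columns.

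The squared norm of row $x$ is the number of labels $(L,a)$ with $x\in L$.
Here $a$ is any point of $\calH$ other than $x$, and $L$ is any of the $q$ lines through $x$ that miss $a$.
Thus
\begin{equation*}
(\bfPhi\bfPhi^*)(x,x)=q\,\abs{\calH\setminus\set{x}}=q(q+2)-q\,\bfh(x).
\end{equation*}
Distinct rows $x$ and $y$ overlap only in the block of the line through $x$ and $y$.
By Lemma~\ref{lem.cosimplex} and the orthogonality of the rows of a simplex, their inner product is $-q$ if $x,y\in\calH$, and is $0$ otherwise.
Therefore
\begin{equation}
\label{eq.projective operator}
\bfPhi\bfPhi^*=q(q+2)\bfI-q\,\bfh\bfh^*,
\end{equation}
which acts on $\bfh^\perp$ as the scalar $q(q+2)$.

(b) The $q+1$ lines through $z$ are secant, and they partition the points other than $z$.
By Lemma~\ref{lem.cosimplex}, $\bfD$ is thus a direct sum of $q+1$ Hadamard matrices of size $q$, up to the order of its rows.
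So $\bfPsi$ has $q^2(q+2)-q(q+1)=q(q^2+q-1)$ columns, and $\bfD\bfD^*=q\bfI$.
The upper left block of~\eqref{eq.projective operator} is $\bfPsi\bfPsi^*+\bfD\bfD^*$, and subtracting $q\bfI$ from it gives
\begin{equation}
\label{eq.affine operator}
\bfPsi\bfPsi^*=q(q+1)\bfI-q\,\bfk\bfk^*,
\end{equation}
which acts on $\bfk^\perp$ as the scalar $q(q+1)$.
\end{proof}

We make two remarks.
The first is that Theorem~\ref{thm.main} contains the whole of~\cite[Theorem~1]{FickusMJ16}, which is phrased in terms of an incidence matrix
\begin{equation*}
\bfY=\left[\begin{array}{cc}\bfY_{1,1}&\bfY_{1,2}\\\bfzero&\bfY_{2,2}\end{array}\right]
\end{equation*}
of the dual plane.
The rows of $\bfY$ are our points, the last $q+2$ of them being $\calH$.
Its left and right columns are our exterior and secant lines, respectively.
The projective ETF of~\cite{FickusMJ16} embeds one fixed simplex in the support of each left column, and one fixed cosimplex in the support of each right column.
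As in the proof given there, the last two rows of the cosimplex are understood to land in $\calH$.
The result is an instance of $\bfPhi$.

The affine ETF of~\cite{FickusMJ16} is formed in the same way after one of the last $q+2$ rows of $\bfY$, our $z$, is removed together with the columns incident to it.
Placing the given cosimplex on the removed lines as well exhibits this ETF as an instance of $\bfPsi$.
Moreover, every affine plane with the block form required in~\cite{FickusMJ16} arises from such a removal.
Indeed, its $q+1$ distinguished lines meet pairwise, with no three concurrent.
They thus have distinct directions, and with the line at infinity they form a hyperoval in the dual of the projective completion.

The second remark is that, as noted in~\cite{FickusMJ16}, all of the ingredients exist over $\bbC$ when $q=2^e$.
Discrete Fourier transforms are Hadamard matrices of every size.
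One of size $q+2$ gives a simplex, and one of size $q$ becomes a cosimplex when the negative of its last row is appended.
In the projective plane over the field with $q$ elements, the $q$ points $[1,t,t^2]$ together with $[0,1,0]$ and $[0,0,1]$ form a hyperoval.
This is because the determinant of any three of them is, up to sign, a nonzero Vandermonde determinant or one of $1$, $t-s$ and $t^2-s^2=(t-s)^2$, where $s\neq t$.
Hence:

\begin{corollary}[\cite{FickusMJ16}]
Complex ETFs of sizes~\eqref{eq.affine size} and~\eqref{eq.projective size} exist for every $q=2^e$ with $e\geq1$.
\end{corollary}

\section{Flat ETFs and their extensions}

Adapting a method of~\cite{JasperMF14}, Fickus, Mixon and Jasper rotate their affine ETF into a flat one~\cite[Theorem~2]{FickusMJ16}.
They then append $m=q(q+1)$ vectors to it to obtain an ETF of size~\eqref{eq.projective size}~\cite[Theorem~4]{FickusMJ16}, and leave open whether this is equivalent to a projective hyperoval ETF.
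Both steps can be read from~\eqref{eq.blocks}.

Let $\bfone\in\bbF^m$ be the all-ones vector, and let $\bfJ=\bfone\bfone^*$.
After multiplying the last $m$ columns of $\bfPhi$ by unimodular scalars, we may assume $\bfw=-\bfone$.
For $\varepsilon\in\set{\pm1}$, let $\bfB$ be the $m\times m$ matrix that acts as $\varepsilon q$ on $\bfone^\perp$ and as $g=q\sqrt{q+2}$ on $\bfone$.

\begin{theorem}
\label{thm.flat}
The matrix $\bfTheta=\bfD^*\bfPsi$ is flat, and its columns form an ETF for $\bfone^\perp$.
Moreover, there is a unitary operator $\bfU:\bfh^\perp\rightarrow\bbF^m$ such that $[\,\bfTheta\ \ \varepsilon\bfB\,]=\sqrt{q}\,\bfU\bfPhi$.
\end{theorem}

\begin{proof}
The entries of $\bfTheta$ are inner products of distinct columns of $\bfPhi$, and so are unimodular.
Since $\bfPhi^*\bfh=\bfzero$, we have $\bfD^*\bfk=\bfone$.
The unitary matrix $q^{-1/2}\bfD^*$ therefore maps $\bfk^\perp$ onto $\bfone^\perp$, and Theorem~\ref{thm.main}(b) gives the first claim.

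Next, $\bfB$ is self-adjoint, with $\varepsilon\bfB\bfTheta=q\bfTheta$ and $\bfB^2=q^2\bfI+q\bfJ$.
The Gram matrix of $[\,\bfTheta\ \ \varepsilon\bfB\,]$ is thus
\begin{equation*}
q\left[\begin{array}{cc}\bfPsi^*\bfPsi&\bfPsi^*\bfD\\\bfD^*\bfPsi&q\bfI+\bfJ\end{array}\right]=q\,\bfPhi^*\bfPhi.
\end{equation*}
Hence $\sqrt{q}\,\bfPhi\bfv\mapsto[\,\bfTheta\ \ \varepsilon\bfB\,]\bfv$ is a well-defined isometry from $\bfh^\perp$ into $\bbF^m$.
It is unitary since both spaces have dimension $m$.
\end{proof}

The flat matrix of~\cite{FickusMJ16} is $(\bfI\otimes\bfH)\bfP\bfPsi$.
Here $\bfH$ is a Hadamard matrix of size $q$ whose first column is all ones, and the permutation $\bfP$ groups the rows by the lines through $z$, listing the point of $\calH$ first in each group.
This matrix equals $\bfTheta$ when the cosimplex on each line through $z$ consists of the rows of $\bfH^*$ and a row of $-1$'s.
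The vectors appended in~\cite{FickusMJ16} are the columns of $f\bfTheta\bfTheta^*+g\bfI$, where $f=-1/(g+\varepsilon q)$.
That matrix equals $\bfB$, since~\eqref{eq.affine operator} gives $\bfTheta\bfTheta^*=(g^2-q^2)(\bfI-\frac1m\bfJ)$.
So, up to scale, the extension of a flat hyperoval ETF is equivalent to a projective ETF from the same hyperoval, provided that the lines through $z$ are allowed their own cosimplex.

\end{document}
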